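\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\mod}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\ord}{\mathrm{ord}}

\title[Congruences in extremal modular forms]{Congruences in extremal modular forms and the design strength of extremal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bannai, Koike, Shinohara and Tagami asked for which weights $k$ and primes $p$ the extremal modular form of weight $k$ is congruent modulo $p$ to a non-constant series in $q^p$. We answer this with a criterion in terms of the supersingular $j$-invariants, and show that every such congruence comes from an extremal form of smaller weight. The criterion is applied to the question of whether the minimal vectors of an extremal even unimodular lattice can be a stronger design than Venkov's theorem guarantees. We exclude many new dimensions, but do not settle that question.
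\end{abstract}

\maketitle

\section{Introduction}
Let $W:=\{0,4,6,8,\dots\}$, and for $k\in W$ let $d(k)$ be the dimension of the space of modular forms of weight $k$ on $\operatorname{SL}_2(\Z)$. The {\it extremal modular form} of weight $k$ is the unique member of this space of the shape
\begin{equation*}
f_k=\sum_{n\geq 0}a_k(n)q^n=1+N(k)q^{d(k)}+\cdots.
\end{equation*}
Its coefficients are integers, and they are often surprisingly divisible. For example,
\begin{equation*}
f_{28}(q)\equiv f_4(q^7)\mod 7,\qquad f_{84}(q)\equiv f_4(q^{11})\mod{11}.
\end{equation*}
Bannai, Koike, Shinohara and Tagami~\cite{bkst} pose the problem of deciding, for each $k$ and each prime $p$, which of the following holds.
\begin{enumerate}
\item $p\mid a_k(n)$ for all $n\geq 1$.
\item $p\mid a_k(n)$ for all $n$ prime to $p$, but not for all $n\geq 1$.
\item $p\nmid a_k(n)$ for some $n$ prime to $p$.
\end{enumerate}
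They prove that case (1) holds exactly when $(p-1)\mid k$, which disposes of $p=2$ and $p=3$. They find several sufficient conditions for case (2) and leave its characterization as a conjecture. The expectation that a smaller extremal form lies behind case (2) is theirs.

Fix $p\geq 5$. Let $\epsilon=1$ if $p\equiv 3\mod 4$ and $\epsilon=0$ otherwise, and set
\begin{equation*}
S(t):=(1-1728t)^{\epsilon/2}\prod_{j_0}(1-j_0t)\in 1+t\F_p[\![t]\!],
\end{equation*}
where $j_0$ runs over the supersingular $j$-invariants other than $0$ and $1728$. With $\beta\in\{0,1\}$ determined by $k\equiv 2\beta\mod 4$, define $c_k(n)\in\F_p$ by
\begin{equation}\label{ckdefn}
\sum_{n\geq 0}c_k(n)t^n:=(1-1728t)^{-\beta/2}\,S(t)^{k/(p-1)}.
\end{equation}
We prove

\begin{thm}\label{mainthm}
Let $p\geq 5$ be prime and $k\geq 4$ even. Write $k=pk'+(p-1)i$ with integers $k'$ and $0\leq i<p$. The following are equivalent.
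\begin{enumerate}[(a)]
\item The pair $(k,p)$ is in case (1) or case (2).
\item $k'\in W$ and $f_k(q)\equiv f_{k'}(q^p)\mod p$.
\item $k'\in W$ and $c_{k'}(n)=0$ for every integer $n$ with $d(k')\leq n<d(k)/p$.
\end{enumerate}
\end{thm}

Condition (c) involves fewer than $p/12+2$ coefficients, however large $k$ is. The theorem shows that case (2) requires $k\geq 4p$. For large $k$ it becomes the rule.

\begin{thm}\label{densitythm}
Let $p\geq 5$ be prime. If $p\equiv 1\mod{12}$, consider only weights $k\not\equiv 2\mod{12}$. The number of weights $k\leq K$ in case (3) is $O_p(K^{\gamma})$, where
\begin{equation*}
\gamma=\frac{\log(p^2-1)}{\log p^2}<1.
\end{equation*}
\end{thm}

The problem in \cite{bkst} arose from lattices. A finite subset of a sphere is a {\it $T$-design} if every polynomial of degree at most $T$ has the same mean on the subset as on the sphere. An even unimodular lattice of rank $2k=24m+8\nu$, with $\nu\in\{0,1,2\}$, is {\it extremal} if its theta series is $f_k$. Jenkins and Rouse~\cite{jr} show that the rank of such a lattice is at most $163264$. Venkov~\cite{ven84} proves that each of its non-empty shells is an $(11-4\nu)$-design. It is not known whether the minimal vectors can ever be a $(12-4\nu)$-design. For $\nu=0$ and $m\leq 150$, the computations in \cite{bkst} rule this out except for forty values of $m$. The parallel question for codes is studied by Horiguchi, Miezaki and Nakasora~\cite{hmn,mn}. Theorem~\ref{mainthm} yields an obstruction which needs no bound on $m$.

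\begin{thm}\label{designthm}
Let $L$ be an extremal lattice of rank $2k=24m+8\nu$ and put $i=5-2\nu$. Suppose $k+i=pu$, where $p\geq 7$ is a prime with
\begin{equation*}
p\equiv 2\mod 3\ \text{ if }\nu=0,\qquad p\equiv 3\mod 4\ \text{ if }\nu=1,2.
\end{equation*}
If the minimal vectors of $L$ form a $(12-4\nu)$-design, then $u-i\geq 4$ and $p$ divides $N(u-i)$. In particular, they do not form such a design if $u\leq 36$.
\end{thm}

A prime $p$ of the required kind always exists when $\nu=1$. It exists for $\nu=0$ whenever $5\nmid m$, and for $\nu=2$ whenever $3\nmid m$. Siegel~\cite{sie} proves that $N(k)\neq 0$ for $k\geq 4$, so for each $u$ only finitely many $p$ escape. We also decide nine of the forty cases left in \cite{bkst}.

\begin{thm}\label{ninethm}
If $m$ is one of $10$, $17$, $28$, $39$, $61$, $116$, $127$, $138$, $149$, then the minimal vectors of an extremal lattice of rank $24m$ do not form a $12$-design.
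\end{thm}

These two theorems fall short of settling the design question. For instance, they say nothing about rank $120$, where $k+5=5\cdot 13$.

Section~\ref{modpsection} collects the facts we need about modular forms modulo $p$. Section~\ref{descentsection} uses the filtration to descend from weight $k$ to weight $k'$ while following the order of $f_k-1$ at the cusp, and proves Theorem~\ref{mainthm}. Section~\ref{densitysection} iterates the descent. In Section~\ref{momentsection} we show that an unexpectedly strong design forces the $\Theta$ operator to annihilate $f_k$ modulo certain primes. Section~\ref{proofsection} contains the proofs of the last two theorems.

\section{Modular forms modulo $p$ and the kernel of $\Theta$}\label{modpsection}
From now on $p\geq 5$ is prime. Let $M_k$ be the module of modular forms of weight $k$ on $\operatorname{SL}_2(\Z)$ with coefficients in $\Z_{(p)}$, and let $\overline{M}_k\subset\F_p[\![q]\!]$ be its reduction. A bar denotes reduction modulo $p$. Each $k\in W$ can be written uniquely as
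\begin{equation}\label{kdecomp}
k=12(d-1)+4\alpha+6\beta,\qquad \alpha\in\{0,1,2\},\quad \beta\in\{0,1\},
\end{equation}
and then $d=d(k)$. Thus $d(k)=\lfloor k/12\rfloor$ if $k\equiv 2\mod{12}$, and $d(k)=\lfloor k/12\rfloor+1$ otherwise. The forms
\begin{equation}\label{basis}
\Delta^{d-1}E_4^{\alpha}E_6^{\beta}j^{r}=q^{d-1-r}+\cdots\in\Z[\![q]\!],\qquad 0\leq r<d,
\end{equation}
are a basis of $M_k$.

\begin{rem}\label{uniquerem}
Since the basis (\ref{basis}) is unitriangular, $\overline{f_k}$ is the only element of $\overline{M}_k$ of the shape $1+O(q^{d(k)})$.
\end{rem}

The filtration $\omega(g)$ of a non-zero reduced form $g$ is the least $k$ with $g\in\overline{M}_k$. Let $\Theta:=q\frac{d}{dq}$ and $\left(\sum a(n)q^n\right)|U_p:=\sum a(pn)q^n$. The following results are due to Serre~\cite[\S\S1.2, 2.2]{ser} and Swinnerton-Dyer~\cite{swd}.

\begin{lem}\label{filtlemma}
Let $0\neq g\in\overline{M}_k$.
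\begin{enumerate}
\item $\overline{E_{p-1}}=1$, so that $\overline{M}_k\subseteq\overline{M}_{k+p-1}$.
\item $\omega(g)\equiv k\mod{p-1}$.
\item $\omega(g^p)=p\,\omega(g)$.
\item $g|U_p\in\overline{M}_k$.
\end{enumerate}
\end{lem}

The pair $(k,p)$ is in case (1) or (2) exactly when $\Theta\overline{f_k}=0$. We will use the following well-known description of the kernel of $\Theta$.

\begin{lem}\label{kernellemma}
Write $k=pk'+(p-1)i$ with $0\leq i<p$. If $0\neq f\in\overline{M}_k$ and $\Theta f=0$, then $k'\in W$ and $f=g^p$ for some $g\in\overline{M}_{k'}$.
\end{lem}
\begin{proof}
The series $f$ lies in $\F_p[\![q^p]\!]$, so $f=g^p$ with $g=f|U_p\in\overline{M}_k$. By Lemma~\ref{filtlemma}, $\omega(g)\equiv k\mod{p-1}$ and $p\,\omega(g)=\omega(f)\leq k$. The largest integer which is congruent to $k$ modulo $p-1$ and is at most $k/p$ is $k'$. Hence $g\in\overline{M}_{k'}$. As $g\neq 0$, we have $k'\in W$.
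\end{proof}

We also need the factorization of the Hasse invariant (see \cite[\S\S1--2]{kz}). Write $p-1=12h+4\delta+6\epsilon$ with $\delta,\epsilon\in\{0,1\}$. This $\epsilon$ agrees with the one in the introduction. There are exactly $h$ supersingular invariants $j_0\neq 0,1728$, and
\begin{equation}\label{hasse}
E_{p-1}\equiv\Delta^{h}E_4^{\delta}E_6^{\epsilon}\prod_{j_0}(j-j_0)\mod p.
\end{equation}

\section{Descent for extremal forms}\label{descentsection}
For $k\in W$ define
\begin{equation*}
o(k):=\ord_q\left(\overline{f_k}-1\right),
\end{equation*}
so that $d(k)\leq o(k)\leq\infty$. This order controls the congruences in weights about $p$ times as large.

\begin{prop}\label{descentprop}
Let $k\in W$ and write $k=pk'+(p-1)i$ with $0\leq i<p$. Then $\Theta\overline{f_k}=0$ if and only if $k'\in W$ and $p\,o(k')\geq d(k)$. When this happens, $\overline{f_k}=\overline{f_{k'}}^{\,p}$ and $o(k)=p\,o(k')$.
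\end{prop}
\begin{proof}
Suppose $k'\in W$ and $p\,o(k')\geq d(k)$. The form $E_{p-1}^if_{k'}^p$ lies in $M_k$ and reduces to $1+O(q^{d(k)})$. By Remark~\ref{uniquerem}, $\overline{f_k}=\overline{f_{k'}}^{\,p}$. Hence $\Theta\overline{f_k}=0$ and $o(k)=p\,o(k')$.

Conversely, suppose $\Theta\overline{f_k}=0$. By Lemma~\ref{kernellemma}, $k'\in W$ and $\overline{f_k}=g^p$ with $g\in\overline{M}_{k'}$. Since $\overline{f_k}-1=(g-1)^p$,
\begin{equation}\label{gorder}
p\,\ord_q(g-1)\geq d(k).
\end{equation}
Let $b\in M_{k'}$ be the member of (\ref{basis}) of order $d(k')-1$. Then $E_{p-1}^ib^p$ is a non-zero element of $M_k$, so its order $p(d(k')-1)$ is less than $d(k)$. Comparing with (\ref{gorder}) gives $\ord_q(g-1)\geq d(k')$. By Remark~\ref{uniquerem}, $g=\overline{f_{k'}}$, and now (\ref{gorder}) reads $p\,o(k')\geq d(k)$.
\end{proof}

It remains to compute $o(k)$. Put $t:=1/j=q+\cdots$, so that $\Z[\![t]\!]=\Z[\![q]\!]$, and let $F:=E_4^{1/4}\in 1+t\Z_{(p)}[\![t]\!]$. Then
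\begin{equation}\label{tformulas}
E_4=F^4,\qquad \Delta=tF^{12},\qquad E_6=F^6(1-1728t)^{1/2}.
\end{equation}

\begin{prop}\label{orderprop}
Let $k\in W$, let $\beta$ be as in (\ref{kdecomp}), and write
\begin{equation*}
G_k:=F^{-k}(1-1728t)^{-\beta/2}=\sum_{n\geq 0}g_k(n)t^n.
\end{equation*}
Then $N(k)=-g_k(d(k))$ and $\overline{g_k(n)}=c_k(n)$. Moreover
\begin{equation*}
o(k)=\inf\{n\geq d(k):c_k(n)\neq 0\}.
\end{equation*}
\end{prop}
\begin{proof}
Let $d=d(k)$. By (\ref{tformulas}), the basis (\ref{basis}) consists of the series $t^n/G_k$ with $0\leq n<d$. Therefore $G_k^{-1}\sum_{n<d}g_k(n)t^n$ lies in $M_k$. It is $1+O(q^d)$, so it equals $f_k$, and
\begin{equation}\label{tail}
f_k-1=-G_k^{-1}\sum_{n\geq d}g_k(n)t^n.
\end{equation}
This gives the formula for $N(k)$.

Substituting (\ref{tformulas}) into (\ref{hasse}) yields $1=\overline{F}^{\,p-1}S(t)$. Roots of order $p-1$ are unique in $1+t\F_p[\![t]\!]$, so $\overline{F}^{\,-k}=S(t)^{k/(p-1)}$. Thus $\overline{G_k}$ is the series (\ref{ckdefn}). Reducing (\ref{tail}) modulo $p$ gives the formula for $o(k)$.
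\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Proposition~\ref{descentprop} shows that (a) implies (b), and (b) plainly implies (a). By the same proposition, (a) holds if and only if $k'\in W$ and $o(k')\geq d(k)/p$. By Proposition~\ref{orderprop}, this is (c).
\end{proof}

\begin{rem}
The coefficients in (c) can vanish even when $(k',p)$ is itself in case (3). Take $p=37$ and $k'=44$, so that $d(k')=4$. The supersingular polynomial is $(j-8)(j^2-6j-6)$, whence $S(t)=1-14t+5t^2+11t^3$ and
\begin{equation*}
S(t)^{44/36}=1+24t+14t^2+22t^3+0\cdot t^4+\cdots.
\end{equation*}
The weight $k=1628+36i$ has $d(k)=136+3i$. The range of $n$ in (c) is empty only for $i\leq 4$, but case (2) holds for all $i\leq 16$.
\end{rem}

\section{Proof of Theorem~\ref{densitythm}}\label{densitysection}
For $k\in W$ put $\sigma(k):=12\,o(k)-k$. If $k\not\equiv 2\mod{12}$, then $12\,d(k)>k$ and so $\sigma(k)>0$.

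\begin{definition}
A weight $k\in W$ is {\it stable} if $\sigma(k)\geq p$. The {\it successors} of $k'\in W$ are the $p$ weights $pk'+(p-1)i$ with $0\leq i<p$.
\end{definition}

\begin{lem}\label{stablelemma}
Let $k'\in W$.
\begin{enumerate}
\item If $k'$ is stable, then every successor $k$ is stable and has $\Theta\overline{f_k}=0$.
\item If $k'\not\equiv 2\mod{12}$, then $pk'$ is stable.
\end{enumerate}
\end{lem}
\begin{proof}
For $k=pk'+(p-1)i$ we have
\begin{equation}\label{slack}
12p\,o(k')-k=p\,\sigma(k')-(p-1)i.
\end{equation}
If this is positive, then $p\,o(k')\geq\lfloor k/12\rfloor+1\geq d(k)$. Proposition~\ref{descentprop} then shows that $\Theta\overline{f_k}=0$ and that (\ref{slack}) equals $\sigma(k)$. In part (1) the right side of (\ref{slack}) is at least $p^2-(p-1)^2\geq p$. In part (2) it is $p\,\sigma(k')\geq p$.
\end{proof}

Let $V$ be the set of even $k\geq 4$, with the class $2\mod{12}$ removed if $p\equiv 1\mod{12}$. Every successor of an element of $V$ lies in $V$. If $k\in V$ and $k\geq p(p+3)$, then $k$ is a successor of a weight $k'>k/p-(p-1)\geq 4$, and $k'\in V$.

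We claim that each $k'\in V$ has a stable weight among its $p^2$ second successors. It suffices by Lemma~\ref{stablelemma}~(2) to find a successor which is not $2\mod{12}$. If $p\equiv 1\mod{12}$, any successor will do. Otherwise one of $pk'$ and $pk'+p-1$ will do. By the claim and Lemma~\ref{stablelemma}~(1), at most $(p^2-1)^r$ of the $2r$-th successors of $k'$ are unstable.

Every $k\in V$ with $k\leq K$ is an $s$-th successor, for some $s\geq 0$ with $p^s\leq K$, of an element of $V$ below $p(p+3)$. Summing over $s$ and over these finitely many elements, we find $O_p(K^{\gamma})$ unstable weights in $V$ up to $K$. By Lemma~\ref{stablelemma}~(1), a weight $k\geq p(p+3)$ of $V$ in case (3) is one of the $p$ successors of an unstable weight. This proves the theorem.\qed

\section{From designs to congruences}\label{momentsection}
Let $L$ be an even unimodular lattice of rank $2k$, and for $n\geq 1$ let $X_n:=\{x\in L:(x,x)=2n\}$. If $X_n$ is a $2s$-design, then Venkov's identity \cite[\S3]{ven01} states that for all $z\in L\otimes\R$,
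\begin{equation}\label{venkov}
\sum_{x\in X_n}(x,z)^{2s}=1\cdot 3\cdots(2s-1)\,\frac{n^s|X_n|}{k(k+1)\cdots(k+s-1)}\,(z,z)^s.
\end{equation}
This identity is the basis of the work in \cite{bkst}. The factor $1\cdot 3\cdots(2s-1)$ can hide small primes in the denominator. We remove it by polarizing, a standard device in the study of strongly perfect lattices \cite{ven01}, and choosing the vectors $\ell$-adically.

\begin{lem}\label{momentlemma}
If $1\leq s\leq k$ and $X_n$ is a $2s$-design, then $k(k+1)\cdots(k+s-1)$ divides $n^s|X_n|$.
\end{lem}
\begin{proof}
Let $\mu$ be the fraction in (\ref{venkov}). The set $\{1,\dots,2s\}$ has $1\cdot 3\cdots(2s-1)$ partitions $\pi$ into pairs. Hence the two sides of
\begin{equation}\label{polarized}
\sum_{x\in X_n}\prod_{r=1}^{2s}(x,z_r)=\mu\sum_{\pi}\prod_{\{a,b\}\in\pi}(z_a,z_b)
\end{equation}
are symmetric multilinear forms which agree on the diagonal, and so they are equal. They have rational coefficients in a basis of $L$. Thus (\ref{polarized}) also holds for $z_r\in L\otimes\Z_\ell$, where $\ell$ is any prime.

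The unimodular lattice $L\otimes\Z_\ell$ is an orthogonal sum of unimodular lattices of rank one or two, and there are at least $k\geq s$ summands. For $1\leq r\leq s$, choose $z_{2r-1}$ and $z_{2r}$ in the $r$-th summand with $(z_{2r-1},z_{2r})=1$. Only one $\pi$ contributes to (\ref{polarized}), so the right side is $\mu$. The left side lies in $\Z_\ell$. Since $\ell$ was arbitrary, $\mu\in\Z$.
\end{proof}

\begin{prop}\label{designprop}
Let $L$ be extremal of rank $2k=24m+8\nu$ and put $i=5-2\nu$. If the minimal vectors of $L$ form a $(12-4\nu)$-design, then
\begin{equation}\label{thetadiv}
\Theta^{i+1}f_k\equiv 0\mod{k(k+1)\cdots(k+i)}.
\end{equation}
In particular, $\Theta\overline{f_k}=0$ for every prime $p\mid k+i$.
\end{prop}
\begin{proof}
Here $d(k)=m+1$, and $X_{m+1}$ is the set of minimal vectors because $N(k)\neq 0$. We follow Venkov~\cite{ven84}. Let $P$ be a homogeneous harmonic polynomial of even degree $e>0$. The series $\theta_P:=\sum_{x\in L}P(x)q^{(x,x)/2}$ is a cusp form of weight $k+e$ which vanishes to order at least $m+1$. So $\theta_P/\Delta^{m+1}$ is a holomorphic form of weight $e-(12-4\nu)$. It is zero for $e<12-4\nu$. For $e=12-4\nu$ it is the constant $\sum_{x\in X_{m+1}}P(x)$, which is zero by hypothesis. Polynomials of odd degree sum to zero on each $X_n$ by symmetry.

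Therefore every non-empty $X_n$ is a $(12-4\nu)$-design. Since $12-4\nu=2(i+1)$ and $i+1\leq k$, Lemma~\ref{momentlemma} gives (\ref{thetadiv}). Finally, $p\mid n^{i+1}a_k(n)$ implies $p\mid n\,a_k(n)$.
\end{proof}

\section{Proofs of the design theorems}\label{proofsection}

\begin{proof}[Proof of Theorem~\ref{designthm}]
Assume that the minimal vectors form a $(12-4\nu)$-design. By Proposition~\ref{designprop}, $\Theta\overline{f_k}=0$. We have $k=p(u-i)+(p-1)i$ with $i<p$, so Theorem~\ref{mainthm} applies with $k'=u-i$. In particular $u-i\in W$.

Since $pu\equiv 5+2\nu\mod{12}$, the residues modulo $12$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\nu$ & $i$ & $p$ & $u$ & $u-i$\\\hline
$0$ & $5$ & $5$ & $1$ & $8$\\
$0$ & $5$ & $11$ & $7$ & $2$\\
$1$ & $3$ & $7$ & $1$ & $10$\\
$1$ & $3$ & $11$ & $5$ & $2$\\
$2$ & $1$ & $7$ or $11$ & $3$ & $2$\\\hline
\end{tabular}
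\end{center}
In every row $u-i\neq 0$, so $u-i\geq 4$. In every row we also have $d(u-i)=\lfloor u/12\rfloor$. On the other hand, $12\,d(k)=k+12-4\nu>k+i=pu$. Hence $d(u-i)<d(k)/p$, and Theorem~\ref{mainthm}~(c) gives $c_{u-i}(d(u-i))=0$. By Proposition~\ref{orderprop}, $p\mid N(u-i)$.

Now suppose $u\leq 36$. The table leaves only $u-i\in\{8,10,14,20,22,26\}$. From the basis (\ref{basis}) one computes
\begin{align*}
N(8)&=2^5\cdot 3\cdot 5, & N(10)&=-2^3\cdot 3\cdot 11, & N(14)&=-2^3\cdot 3,\\
N(20)&=2^4\cdot 3^2\cdot 5^2\cdot 11, & N(22)&=-2^3\cdot 3^4\cdot 23, & N(26)&=-2^3\cdot 3^2\cdot 17.
\end{align*}
As $p\geq 7$, the pair $(u-i,p)$ must be $(10,11)$, $(20,11)$, $(22,23)$ or $(26,17)$. None of these matches a row of the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ninethm}]
Assume that the minimal vectors form a $12$-design. Every listed $m$ other than $10$ has the form $m=11a+6$ with $a\geq 1$. Then $k+5=11(12a+7)$, and Theorem~\ref{designthm} gives $11\mid N(12a+2)$. The supersingular invariants for $p=11$ are $0$ and $1728\equiv 1$, so $S(t)=(1-t)^{1/2}$. In weight $12a+2$ the series (\ref{ckdefn}) is therefore $(1-t)^x$, where
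\begin{equation*}
x=\frac{12a+2}{20}-\frac12=\frac{3a-2}{5}\in\Z_{11}.
\end{equation*}
By Proposition~\ref{orderprop}, $\binom{x}{a}\equiv 0\mod{11}$. The relevant base-$11$ digits, starting with the units digit, are
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$m$ & $17$ & $28$ & $39$ & $61$ & $116$ & $127$ & $138$ & $149$\\\hline
$a$ & $1$ & $2$ & $3$ & $5$ & $10$ & $0,1$ & $1,1$ & $2,1$\\
$x$ & $9$ & $3$ & $8$ & $7$ & $10$ & $4,9$ & $9,2$ & $3,7$\\\hline
\end{tabular}
\end{center}
No digit of $a$ exceeds the corresponding digit of $x$. By Lucas's theorem $\binom{x}{a}\not\equiv 0\mod{11}$, a contradiction.

Finally, let $m=10$, so that $k=120$ and $d(k)=11$. The coefficient of $q^{11}$ in (\ref{thetadiv}) shows that $5^4\mid N(120)$. By Proposition~\ref{orderprop}, $-N(120)$ is the coefficient of $t^{11}$ in
\begin{equation}\label{binomexp}
F^{-120}=\sum_{r\geq 0}\binom{-120}{r}(F-1)^r.
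\end{equation}
The classical identity $F={}_2F_1\left(\frac1{12},\frac5{12};1;1728t\right)$ (see \cite[\S5.4]{zag}) says that $F=\sum b_nt^n$ with
\begin{equation*}
b_n=\frac{12^n}{n!^2}\prod_{r=0}^{n-1}(12r+1)(12r+5).
\end{equation*}
The $5$-adic valuations of $b_1,\dots,b_{11}$ are
\begin{equation*}
1,\ 1,\ 3,\ 3,\ 1,\ 2,\ 2,\ 3,\ 3,\ 1,\ 4,
\end{equation*}
and $\binom{-120}{r}$ has valuation $1$ for $r=1,2,3$. So the terms of (\ref{binomexp}) with $r\neq 2$ contribute multiples of $5^4$ to the coefficient of $t^{11}$. In $(F-1)^2$ that coefficient is $2b_1b_{10}$ plus a multiple of $5^3$, so it has valuation $2$. Hence $N(120)$ has valuation exactly $3$, again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bkst} E.~Bannai, M.~Koike, M.~Shinohara and M.~Tagami, Spherical designs attached to extremal lattices and the modulo $p$ property of Fourier coefficients of extremal modular forms, {\it Mosc. Math. J.} 6 (2006), 225--264.

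\bibitem{hmn} N.~Horiguchi, T.~Miezaki and H.~Nakasora, On the support designs of extremal binary doubly even self-dual codes, arXiv:1311.2124.

\bibitem{jr} P.~Jenkins and J.~Rouse, Bounds for coefficients of cusp forms and extremal lattices, {\it Bull. Lond. Math. Soc.} 43 (2011), 927--938.

\bibitem{kz} M.~Kaneko and D.~Zagier, Supersingular $j$-invariants, hypergeometric series, and Atkin's orthogonal polynomials, in {\it Computational perspectives on number theory}, AMS/IP Stud. Adv. Math. 7 (1998), 97--126.

\bibitem{mn} T.~Miezaki and H.~Nakasora, An upper bound of the value of $t$ of the support $t$-designs of extremal binary doubly even self-dual codes, arXiv:1311.2122.

\bibitem{ser} J.-P.~Serre, Formes modulaires et fonctions z\^eta $p$-adiques, in {\it Modular functions of one variable III}, Lecture Notes in Math. 350 (1973), 191--268.

\bibitem{sie} C.~L.~Siegel, Berechnung von Zetafunktionen an ganzzahligen Stellen, {\it Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1969), 87--102.

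\bibitem{swd} H.~P.~F.~Swinnerton-Dyer, On $\ell$-adic representations and congruences for coefficients of modular forms, in {\it Modular functions of one variable III}, Lecture Notes in Math. 350 (1973), 1--55.

\bibitem{ven84} B.~B.~Venkov, Even unimodular extremal lattices, {\it Trudy Mat. Inst. Steklov.} 165 (1984), 43--48.

\bibitem{ven01} B.~B.~Venkov, R\'eseaux et designs sph\'eriques, in {\it R\'eseaux euclidiens, designs sph\'eriques et formes modulaires}, Monogr. Enseign. Math. 37 (2001), 10--86.

\bibitem{zag} D.~Zagier, Elliptic modular forms and their applications, in {\it The 1-2-3 of modular forms}, Springer (2008), 1--103.

\end{thebibliography}
\end{document}
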